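\documentclass[a4paper,11pt]{article}
\usepackage{geometry}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{An integral test for unlimited growth\\ of critical multidimensional stochastic models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a necessary and sufficient condition for unlimited growth of critical multidimensional stochastic difference equations. It decides the boundary case left open by the criteria of Adam and of Kersting, and it involves only truncated second moments. It requires a Dini condition on the coefficients, which we show to be optimal. When the noise is asymptotically Gaussian, a second test holds with no regularity of the drift. We deduce exact criteria for multitype Galton--Watson processes with immigration or with state dependence.
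\end{abstract}

\tableofcontents

\section{Introduction}

Let $(X_n)$ be a sequence of random row vectors in $\R_+^d$, adapted to a filtration $(\F_n)$, such that
\begin{equation}\label{rec}
X_{n+1}=X_nM+g(X_n)+\xi_n,\qquad \E_n\xi_n=0 .
\end{equation}
Here $\E_n$ and $\pr_n$ are conditional on $\F_n$, the function $g:\R_+^d\to\R_+^d$ is measurable, and $M$ is a primitive non-negative matrix with Perron root $1$. Its positive eigenvectors satisfy $Mu=u$, $vM=v$ and $vu=u^\intercal u=1$. We say that the process has \emph{unlimited growth} if $\pr(\|X_n\|\to\infty)>0$. When $\E_n(\xi_nu)^2=\sigma^2(X_n)$ for a measurable function $\sigma^2$, the relevant quantity is
\[
\Theta(x)=\frac{2\,(xu)\,g(x)u}{\sigma^2(x)} .
\]

For $d=1$, Lamperti \cite{lamperti} and Kersting \cite{k86} showed that the answer depends on the position of $\Theta$ relative to $1$. Iterated logarithm refinements are due to Menshikov, Asymont and Iasnogorodskii \cite{mai}, and integral tests to Denisov, Korshunov and Wachtel \cite{dkw}.

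For $d>1$, the conditions of Klebaner \cite{klebaner} and of Gonz\'alez, Mart\'inez and Mota \cite{gmm} bear on all large states. Adam \cite{adam} treated coefficients with leading terms $g(x)u\approx c_1(xu)^\alpha$ and $\sigma^2(x)\approx d_1(xu)^{1+\alpha}$. He proved that there is unlimited growth if $c_1>d_1/2$ and none if $c_1<d_1/2$, and he left the case $c_1=d_1/2$ open. Kersting \cite{k16,k16b} removed the power form and needs information only near the ray $\R_+v$. His criteria are the strongest general ones that we know of. Like Adam's, they require moments of order $2+\delta$, and they require $\Theta$ to stay on one side of $1$, at a fixed distance from it. They say nothing when $\Theta$ tends to $1$ or oscillates around $1$.

We treat both situations. Our first result, Theorem \ref{main}, is an exact test which contains the growth criteria of \cite{adam,k16} and needs no moment of order $2+\delta$. In Adam's boundary case, if the local oscillation of $\Theta$ satisfies a Dini condition, it says that unlimited growth is equivalent to
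\begin{equation}\label{test}
\int_{r_0}^\infty\exp\Big(-\int_{r_0}^r\frac{2g(tv)u}{\sigma^2(tv)}\,dt\Big)\,dr<\infty .
\end{equation}

One would like such a test under Adam's assumptions alone. We prove that none exists. As soon as the Dini condition is relaxed, two Markov chains with the same $M$, $g$ and $\sigma^2$ can behave in opposite ways (Proposition \ref{sharp}). To go further one must know more about the noise. Our second result, Theorem \ref{aver}, assumes that the noise is asymptotically Gaussian, as it is for branching processes. The test then holds for a Gaussian average of $\Theta$, with no regularity of $g$. For irregular $\Theta$ we have no criterion if the noise is not Gaussian, or if the variance converges more slowly than Theorem \ref{aver} requires.

Several ingredients come from earlier work. The use of a perturbed scale function and of truncated moments follows \cite{dkw}. Adding a quadratic transversal term to the Lyapunov function is Kersting's idea \cite{k16}, and working with blocks of steps is Adam's \cite{adam}. Georgiou and Wade \cite{gw} averaged the coefficients over a second coordinate with finitely many values, and reached the boundary case under polynomial error bounds.

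Section 2 contains the criteria and derives them from three lemmas. Section 3 is devoted to branching processes. The lemmas are proved in Section 4.

\section{Criterion for unlimited growth}

\subsection{Assumptions}

The norm $\|\cdot\|$ is Euclidean. For a row vector $x$ we write $y=x(\mathrm I-uv)$, so that $x=(xu)v+y$ and $yu=0$. Put
\[
S_n=X_nu,\qquad Y_n=X_n-S_nv,\qquad \chi_n=g(X_n)+\xi_n,\qquad \Delta_n=\chi_nu=S_{n+1}-S_n .
\]
We use the truncated powers
\[
q_r(h)=\min(h^2,\,r|h|),\qquad Q_r(h)=\min(|h|^3/r,\,r|h|),
\]
and we set
\[
\tau_n^2=\E_n\,q_{S_n}(\Delta_n),\qquad \Lambda_n=\tau_n^2+\|Y_n\|^2 .
\]

A \emph{modulus} is a positive function $\eps$ on $[1,\infty)$ which tends to $0$ and satisfies $\eps(r')\le\eps(r)\max(r/r',r'/r)$. Only its values for large $r$ matter. It is \emph{Dini} if $\int^\infty\eps(r)\,dr/r<\infty$, as are $r^{-\gamma}$ and $(\log r)^{-1-\gamma}$ for $0<\gamma\le1$. Sums and positive multiples of moduli are moduli. A positive bounded function $f$ tending to $0$ lies below the modulus $\sup_t f(t)\min(r/t,t/r)$.

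For a bounded measurable function $\theta$ on $[1,\infty)$, let
\[
p_\theta(r)=\exp\Big(-\int_1^r\frac{\theta(t)}t\,dt\Big),\qquad I(\theta)=\int_1^\infty p_\theta(r)\,dr,\qquad
D_n=2S_n\,g(X_n)u-\theta(S_n)\tau_n^2 .
\]

Fix a modulus $\eps$, a measurable $\theta$ with $0\le\theta\le K$, and a large $r_0$. Inequalities indexed by $n$ are required almost surely on $\{S_n\ge r_0\}$, for every $n$. The basic assumptions are
\begin{gather}
\E_n\,q_{S_n}(\|\chi_n\|)\le K\tau_n^2+\eps(S_n)\|Y_n\|^2,\tag{B1}\\
\E_n\,Q_{S_n}(\Delta_n)\le\eps(S_n)\Lambda_n,\tag{B2}\\
\E_n\Big(\Delta_n^2\,\ind_{\{|\Delta_n|\le S_n/2\}}\int_0^1|\theta(S_n+t\Delta_n)-\theta(S_n)|\,dt\Big)\le\eps(S_n)\Lambda_n.\tag{B3}
\end{gather}
If $\theta$ is a Lipschitz function of $\log r$, then (B3) follows from (B2), with a multiple of $\eps$.

To prove growth we must also exclude frequent collapses, boundedness and freezing:
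\begin{gather}
\pr_n(S_{n+1}<S_n/2)\le\eps(S_n)\,p_\theta(S_n)\,\Lambda_n/S_n,\tag{B4}\\
\pr(\sup\nolimits_nS_n>R)>0\quad\text{for every }R,\tag{B5}\\
\pr\big(X_n\text{ converges to some }x\text{ with }xu\ge r_0,\text{ and }\textstyle\sum_n\Lambda_n<\infty\big)=0.\tag{B6}
\end{gather}

Adam's assumptions are the following. For some $\alpha\in(-1,1)$ and $c_1,d_1,\delta>0$, with $r=xu\to\infty$,
\begin{equation}\tag{A}
\begin{gathered}
g(x)u=c_1r^\alpha+O(\|y\|^\alpha)+o(r^\alpha),\qquad
\sigma^2(x)=d_1r^{1+\alpha}+O(\|y\|^{1+\alpha})+o(r^{1+\alpha}),\\
\E_n\|\xi_n\|^{2+\delta}\le K\sigma^{2+\delta}(X_n),
\end{gathered}
\end{equation}
where the term $O(\|y\|^\alpha)$ is absent if $\alpha\le0$.

Our second theorem uses the same scaling. The state space is now either $\R_+^d$ or $\N^d$. In the first case $[x]=x$, and in the second $[x]$ is the componentwise integer part of $x$. Fix $\alpha\in(-1,1)$, $\delta\in(0,1]$ and
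\[
0<\beta\le\min\{\delta(1-\alpha)/4,\ (1+\alpha)/2\}.
\]
Let $s(r)=r^{(1+\alpha)/2}$, so that $r^\beta\le s(r)\le r^{1-2\beta}$. Let $\T$ be the set of states $x$ with $xu\ge r_0$ and $\|y\|\le s(xu)(xu)^\beta$. We assume
\begin{equation}\tag{C1}
\|g(x)\|\le K(xu)^\alpha\ \text{ if }xu\ge r_0,\quad
\E_n\|\xi_n\|^{2+\delta}\le Ks(S_n)^{2+\delta},\quad
\sigma^2(x)\ge \frac{s(xu)^2}K\ \text{ on }\T .
\end{equation}
Condition (A) implies (C1), after changing $K$ and $\delta$. Next, let $(\omega,\eta)$ be one of the two pairs
\[
\text{(a)}\quad\omega(r)=1,\ \ \eta(r)=r^{-\beta};\qquad\qquad
\text{(b)}\quad\omega(r)=1/\log r,\ \ \eta(r)=(\log r)^{-\beta}.
\]
Let $N,N_0,N_1,\dots$ be independent centred Gaussian row vectors with a positive definite covariance matrix $V$. With $d_{TV}$ the total variation distance, we assume
\begin{gather}
|\Theta(x)-1|\le K\omega(xu)\quad\text{and}\quad\Big|\frac{\sigma^2(x)}{s(xu)^2}-u^\intercal Vu\Big|\le K\eta(xu)\quad\text{on }\T,\tag{C2}\\
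d_{TV}\big(\pr_n(X_{n+1}\in\cdot),\ \text{law of }[xM+s(xu)N]\big)\le K\eta(xu)\quad\text{if }X_n=x\in\T.\tag{C3}
\end{gather}
In case (a) the first half of (C2) follows from (C1), so $g$ is subject only to a bound on its size. Finally we set $\Theta=1$ outside $\T$ and define
\begin{equation}\label{thetabar}
W=\sum_{i\ge0}N_i(\mathrm I-uv)M^i,\qquad \bar\theta(r)=\E\,\Theta\big([rv+s(r)W]\big).
\end{equation}

\subsection{Main theorems}

\begin{thm}[Integral test]\label{main}
Assume (B1)--(B3) with a Dini modulus $\eps$.
\begin{enumerate}[i)]
\item If $I(\theta)=\infty$ and $D_n\le\eps(S_n)\Lambda_n$, then $\pr(\|X_n\|\to\infty)=0$.
\item If $I(\theta)<\infty$, $D_n\ge-\eps(S_n)\Lambda_n$ and (B4)--(B6) hold, then $\pr(\|X_n\|\to\infty)>0$.
\end{enumerate}
In particular, if $|D_n|\le\eps(S_n)\Lambda_n$ and (B4)--(B6) hold, there is unlimited growth if and only if $I(\theta)<\infty$.

If $\eps$ is not Dini, then i) and ii) remain true when $\Lambda_n$ is replaced by $\|Y_n\|^2-C_0\tau_n^2$ in the two conditions on $D_n$. The constant $C_0$ depends only on $M$ and $K$.
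\end{thm}

\begin{corollary}[Boundary case]\label{boundary}
Assume (A) with $c_1=d_1/2$, and (B5). Suppose that there are $\gamma\in(\frac{1+\alpha}2,1)$ and a Dini modulus $\eps$ such that, for large $r$,
\[
|\Theta(x)-\Theta(rv)|\le\eps(r)\quad\text{whenever }\|x-rv\|\le r^\gamma .
\]
Then there is unlimited growth if and only if \eqref{test} holds.
\end{corollary}

For instance, let $\log_j$ be the $j$-th iterated logarithm, and suppose that on these balls
\[
\Theta(x)=1+\frac1{\log r}+\dots+\frac1{\log r\cdots\log_{j-1}r}+\frac{\kappa}{\log r\cdots\log_jr}+O(\eps(r)).
\]
Then there is unlimited growth exactly when $\kappa>1$. In particular there is none if $\Theta=1+O(\eps)$.

\begin{remark}\label{remK}
The growth criteria of \cite{k16} follow from the last part of Theorem \ref{main}. Kersting assumes $g(x)=o(\|x\|)$, $\sigma(x)=o(\|x\|)$ and the moment bound in (A). Hence $\tau_n^2\sim\sigma^2(X_n)+(g(X_n)u)^2$, and (B1), (B2) hold with some modulus.

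His condition for no growth is that, for some $c>0$ and every $b>0$,
\begin{equation}\label{kcond}
\Theta(x)\le1-c\quad\text{for all large $x$ with }\|y\|^2\le b\|x\|\,\|g(x)\| .
\end{equation}
It gives $2(xu)g(x)u\le(1-c)\sigma^2(x)+o(\|y\|^2)$, so i) applies with $\theta=1$.

His condition for growth is that, for every $b$, $\Theta(x)\ge1+c$ for all large $x$ with $\|y\|\le b\sigma(x)$. It gives $2(xu)g(x)u\ge(1+c)\sigma^2(x)-o(\|y\|^2)$. He also assumes (B5), a stronger form of (B6), and $\sigma(x)=O(\|x\|\log^{-\kappa}\|x\|)$ with $\kappa\delta>1$. Then ii) applies with $\theta(r)=1+\kappa'/\log r$ for large $r$, where $1<\kappa'<\kappa\delta$. Condition (B4) follows from Markov's inequality.
\end{remark}

The Dini condition cannot be weakened.

\begin{proposition}\label{sharp}
Let $\alpha\in(-1,1)$ and let $\eps$ be any modulus that is not Dini. There are two Markov chains in $\R_+^2$ with the same $M$, $g$ and $\sigma^2$ such that:
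\begin{itemize}
\item both satisfy (B5), and (A) with $c_1=d_1/2$;
\item $|\Theta(x)-\theta(xu)|\le\eps(xu)$ for large $x$, where $\theta$ is bounded and Lipschitz in $\log r$;
\item one chain has unlimited growth and the other does not.
\end{itemize}
\end{proposition}

For Gaussian noise, regularity can be replaced by averaging.

\begin{thm}[Averaged test]\label{aver}
Assume (C1)--(C3) and (B5). Assume also (B4) for $\theta=\bar\theta$ and some Dini modulus. Then there is unlimited growth if and only if $I(\bar\theta)<\infty$.
\end{thm}

By Lemma \ref{power} below, (B4) is automatic when $\limsup\bar\theta\le1$. This covers case (b), and also Adam's boundary case.

\subsection{Proof of the theorems}

We first state the three lemmas. The letter $C$ denotes a constant which may change from line to line. The first lemma provides the Lyapunov functions.

\begin{lemma}\label{lyap}
Assume (B1)--(B3). Suppose either that $I(\theta)=\infty$ (sign $+$), or that $I(\theta)<\infty$ and (B4) holds (sign $-$). Put $a_0=2$ if $\eps$ is Dini, and $a_0=1-C_0$ otherwise, for a suitable $C_0=C_0(M,K)$. Then there are $r_1$, a function $w>0$ with $\log w$ Lipschitz in $\log r$, and a function $L_\pm\ge0$ such that, on $\{S_n\ge r_1\}$,
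\begin{equation}\label{drift}
\E_nL_\pm(X_{n+1})\le L_\pm(X_n)+w(S_n)\Big(\pm D_n-\eps(S_n)\big(2\|Y_n\|^2+a_0\tau_n^2\big)\Big).
\end{equation}
The function $L_+$ is locally bounded and tends to infinity. The function $L_-$ has the form $\min\{1,\bar\phi(xu)+U(x)\}$, where $\bar\phi$ is continuous and decreases strictly to $0$, $U\ge0$ tends to $0$ at infinity, and $U(x)=O(\|y\|^2)$ on bounded sets.
\end{lemma}

\begin{lemma}\label{power}
Assume (C1) and write $r=S_n$, $s=s(r)$. For large $r$ and every $\ell>0$,
\[
\tau_n^2\le Cs^2\le C^2\Lambda_n,\qquad|\tau_n^2-\sigma^2(X_n)|\le Cs^2r^{-\beta},\qquad
\E_n\Big(\Delta_n^2\min\Big(1,\frac{|\Delta_n|}\ell\Big)\Big)\le Cs^2\Big(\frac s\ell\Big)^\delta .
\]
Conditions (B1) and (B2) hold with the modulus $Cr^{-\beta}$, and (B6) holds. If $\limsup\theta\le1$, then (B4) holds with the modulus $r^{-\beta/2}$. For any bounded $\theta$, we have $|D_n|\le Cr^{-2\beta}\|Y_n\|^2$ when $X_n\notin\T$.
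\end{lemma}

The third lemma says that $D_n$ averages out over blocks of steps.

\begin{lemma}\label{block}
Assume (C1)--(C3) and let $\eps_0=\omega\eta^{\delta/10}$, which is a Dini modulus. There is a bounded $\theta\ge0$ which satisfies (B3) with $\eps_0$, and for which $p_\theta/p_{\bar\theta}$ is bounded above and away from $0$. There are also finite stopping times $T_n>n$ with the following property. If $w>0$ and $\log w$ is Lipschitz in $\log r$, then for $S_n$ large enough we have $S_j\ge S_n/2$ for $n\le j<T_n$, and
\begin{equation}\label{blockineq}
\Big|\E_n\sum_{j=n}^{T_n-1}w(S_j)D_j\Big|\le\E_n\sum_{j=n}^{T_n-1}w(S_j)\,\eps_0(S_j)\,\Lambda_j .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Whether or not $\eps$ is Dini, the hypothesis on $D_n$ and Lemma \ref{lyap} give
\begin{equation}\label{super}
\E_nL_\pm(X_{n+1})\le L_\pm(X_n)-w(S_n)\eps(S_n)\Lambda_n\qquad\text{on }\{S_n\ge r_1\}.
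\end{equation}
For a fixed time $n_0$, let $\varrho=\inf\{n\ge n_0:S_n<r_1\}$. Then $(L_\pm(X_{n\wedge\varrho}))_{n\ge n_0}$ is a non-negative supermartingale on each event $\{S_{n_0}\le R\}$. It therefore converges almost surely, and
\begin{equation}\label{summable}
\sum_{n_0\le n<\varrho}w(S_n)\eps(S_n)\Lambda_n<\infty\quad\text{a.s.}
\end{equation}

i) If $S_n\to\infty$ with positive probability, then the event $\{\varrho=\infty,\ S_n\to\infty\}$ has positive probability for some $n_0$. On this event $L_+(X_{n\wedge\varrho})\to\infty$, which is impossible.

ii) Enlarge $r_1$ so that $r_1\geq r_0$ and $L_-<1$ on $\{xu\ge r_1\}$. On $\{xu<r_1\}$ we have $L_-\ge\bar\phi(r_1)>0$. Choose $R$ such that $L_-\le\bar\phi(r_1)/2$ on $\{xu>R\}$. By (B5), choose $n_0$ with $\pr(S_{n_0}>R)>0$. The maximal inequality gives $\pr_{n_0}(\varrho<\infty)\le1/2$ on $\{S_{n_0}>R\}$. Hence $\pr(\varrho=\infty)>0$.

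Consider the event $\{\varrho=\infty\}$. If $L_-(X_n)\to0$, then $S_n\to\infty$. If the limit is positive, then $(S_n)$ is bounded, and \eqref{summable} gives $\sum\Lambda_n<\infty$. In that case $Y_n\to0$ and $U(X_n)\to0$, so $\bar\phi(S_n)$ converges, and $X_n$ converges to a point $x$ with $xu\ge r_1$. By (B6), this second alternative has probability zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{aver}]
Take $\theta$ from Lemma \ref{block}, so that $I(\theta)$ and $I(\bar\theta)$ are finite together. By Lemmas \ref{power} and \ref{block}, conditions (B1)--(B4) hold for a Dini modulus $\eps\ge\eps_0$ and a larger $K$. Sum \eqref{drift}, with $a_0=2$, over $n\le j<T_n$, and use \eqref{blockineq}. For large $S_n$ this yields \eqref{super} with $X_{T_n}$ in place of $X_{n+1}$.

Now repeat the previous proof along the stopping times $n_0$ and $n_{j+1}=T_{n_j}$. If $I(\theta)=\infty$, it shows that there is no growth. If $I(\theta)<\infty$, it shows that $S_{n_j}\to\infty$ with positive probability, the bounded alternative being excluded by $\Lambda_n\ge s(S_n)^2/C$. On this event $S_n\to\infty$, because $S_n\ge S_{n_j}/2$ for $n_j\le n<n_{j+1}$.
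\end{proof}

\begin{proof}[Proof of Corollary \ref{boundary}]
Choose $\beta$ so small that $s(r)r^\beta\le r^\gamma$, and let $\theta(r)=\Theta(rv)$ for large $r$. Then $\theta\to1$, and Lemma \ref{power} gives (B1), (B2), (B4) and (B6). Write $r=S_n$. On $\T$,
\[
D_n=\sigma^2(X_n)\big(\Theta(X_n)-\theta(r)\big)+O\big(s(r)^2r^{-\beta}\big)=O\big((\eps(r)+r^{-\beta})\Lambda_n\big).
\]
Outside $\T$, the same bound follows from Lemma \ref{power}. Finally, $|\theta(r+h)-\theta(r)|\le\eps(r)+C\min(1,|h|/r^\gamma)$. So Lemma \ref{power} with $\ell=r^\gamma$ gives (B3) with the Dini modulus $C(\eps+r^{-\beta\delta})$, and Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
We first construct $\theta$. The function $E(t)=\int_0^t\eps(e^a)\,da$ tends to infinity. By dominated convergence, there are strictly decreasing numbers $0<\lambda_j\le2^{-j}$ such that $\int_0^\infty\lambda_je^{-\lambda_jt-E(t)}dt\le2^{-j}$. Put
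\[
F(t)=\sum_{j\ge1}\lambda_je^{-\lambda_jt},\qquad\theta(e^t)=1-F'(t)/F(t).
\]
Since $|F'|\le F$ and $|F''|\le F$, the function $\theta$ is bounded and Lipschitz in $\log r$. The ratio $-F'/F$ is a weighted mean of the $\lambda_j$ whose weights move to large $j$ as $t\to\infty$. Hence $\theta\to1$. Moreover
\[
F(0)I(\theta)=\int_0^\infty F=\infty,\qquad F(0)I(\theta+\eps)=\int_0^\infty Fe^{-E}\le1 .
\]

Let $v=u^\intercal=(1,1)/\sqrt2$, $v'=(1,-1)/\sqrt2$ and $M=uv$. Start from $X_0=0$. Below a large level $r_0$, take $g=r_0v$ and $\xi_n=0$. For $r=xu\ge r_0$, take
\[
g(x)=\tfrac12r^\alpha\Big(\theta(r)+\eps(r)\min\big(1,2\|y\|/s(r)\big)\Big)v,\qquad
\xi_n=s(S_n)\,(\iota_nv+\varkappa\,\iota_n'v'),
\]
where the $\iota_n,\iota_n'$ are independent symmetric signs and $\varkappa\in\{0,1\}$. Both chains stay in $\R_+^2$, have $\sigma^2(x)=r^{1+\alpha}$, and satisfy (B5) and (A) with $c_1=\frac12$, $d_1=1$.

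If $\varkappa=0$, then $Y_n=0$ and $\Theta(X_n)=\theta(S_n)$ for $S_n\geq r_0$. If $\varkappa=1$ and $S_n\ge2r_0$, then $\|Y_n\|=s(S_{n-1})\ge s(S_n)/2$, so $\Theta(X_n)=(\theta+\eps)(S_n)$. By Lemma \ref{power}, Theorem \ref{main} applies with a Dini modulus, to $\theta$ for the first chain and to $\theta+\eps$ for the second. Only the second chain has unlimited growth.
\end{proof}

\begin{remark}
Kersting \cite{k16} showed that ``every $b$'' cannot be replaced by ``some $b$'' in his condition for growth, and he conjectured that \eqref{kcond} cannot be weakened either. The construction above confirms this in the same sense. Given $b$, take $\varkappa^2>8b$ and $r_0$ large. Choose $g$ parallel to $v$, with $\Theta=\frac12$ where $\|y\|<\varkappa s(r)/2$ and $\Theta=\frac32$ elsewhere. Since $\|x\|\,\|g(x)\|\le2s(r)^2$, condition \eqref{kcond} holds for this $b$. Yet $\Theta(X_n)=\frac32$ whenever $S_n\ge2r_0$, and $S_n$ never halves, so the chain has unlimited growth.
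\end{remark}

\section{Applications}

We consider Markov chains $X_n=Z_n$ on $\N^d$ of the form
\[
Z_{n+1}=\sum_{i=1}^d\sum_{k=1}^{(Z_n)_i}O_{i,k,n}+A_n .
\]
Given $Z_n=z$, all the terms are independent. The offspring vector $O_{i,k,n}$ is distributed as a vector $O_i(z)\in\N^d$, and the immigration $A_n$ as a fixed vector $A\in\N^d$ with mean $a$. Let $M(z)$ be the matrix with rows $\E O_i(z)$. We suppose that $M(z)\ge M$ entrywise, and that the drift $g(z)=z(M(z)-M)+a$ is bounded. Put
\[
\zeta_i(z)=(O_i(z)-\E O_i(z))u,\qquad\varsigma(z)=\sum_{i=1}^dv_i\,\E\,q_{zu}(\zeta_i(z)).
\]
Fix $\gamma\in(\frac12,1)$ and assume:
\begin{itemize}
\item[(D1)] the variables $\|O_i(z)\|$ are stochastically dominated by one square integrable variable, and $\E\|A\|\log^+\|A\|<\infty$;
\item[(D2)] $\varsigma(z)\ge1/K$ for all large $z$ with $\|y\|\le(zu)^\gamma$.
\end{itemize}

\begin{lemma}\label{branch}
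Assume (D1) and (D2). There is a Dini modulus $\eps$ such that (B1) and (B2) hold and, for large $r=S_n$,
\[
\tau_n^2=r\varsigma(Z_n)+O\big(r\eps(r)+\|Y_n\|\big),\qquad\tau_n^2\le Cr\le C^2\Lambda_n,\qquad\pr_n(S_{n+1}<r/2)\le e^{-r/C}.
\]
In particular (B6) holds, and (B4) holds for every bounded $\theta$.
\end{lemma}

This lemma is also proved in Section 4.

\begin{proposition}\label{gw}
Assume (D1), (D2) and (B5). Let $\theta\ge0$ be bounded and Lipschitz in $\log r$. Suppose that, for some Dini modulus $\eps$,
\[
\big|2g(z)u/\varsigma(z)-\theta(zu)\big|\le\eps(zu)\quad\text{for all large $z$ with }\|y\|\le(zu)^\gamma .
\]
Then there is unlimited growth if and only if $I(\theta)<\infty$.
\end{proposition}

\begin{proof}
Enlarge $\eps$ so that it dominates the modulus of Lemma \ref{branch}, and let $r=S_n$. If $\|Y_n\|\le r^\gamma$, then $D_n=O(r\eps(r)+r^\gamma)$. Otherwise $|D_n|\le Cr\le Cr^{1-2\gamma}\|Y_n\|^2$. In both cases $|D_n|\le C(\eps(r)+r^{\gamma-1}+r^{1-2\gamma})\Lambda_n$, and Theorem \ref{main} applies.
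\end{proof}

\subsection{Multitype Galton--Watson process with immigration}

Suppose that the offspring laws do not depend on $z$, have mean matrix $M$, and have finite second moments. Suppose also that $a\ne0$ and $\E\|A\|\log^+\|A\|<\infty$. Then $\varsigma$ is a function of $r=zu$ alone. It increases to $\varsigma_\infty=\sum_iv_i\E\zeta_i^2$, which we assume to be positive.

\begin{corollary}
There is unlimited growth (that is, transience, if the chain is irreducible) if and only if
\[
\int_1^\infty\exp\Big(-\int_1^r\frac{2au}{t\,\varsigma(t)}\,dt\Big)\,dr<\infty .
\]
\end{corollary}

\begin{proof}
Since $0\le r\varsigma'(r)\le\varsigma(r)$ almost everywhere, the function $\theta=2au/\varsigma$ is Lipschitz in $\log r$. Condition (B5) holds because $\E_0S_n=S_0+n\,au$. Apply Proposition \ref{gw}.
\end{proof}

\begin{remark}
Kawazu \cite{kawazu} treated the case $2au\ne\varsigma_\infty$. He also proved recurrence for $2au=\varsigma_\infty$ when the offspring have a finite $x^2\log x$ moment (see \cite[Remark 3.1]{adam}). The corollary needs no such moment. For example, if $2au=\varsigma_\infty$ and $1-\varsigma(r)/\varsigma_\infty\sim\kappa/\log r$, then the chain has unlimited growth for $\kappa>1$ and none for $\kappa<1$.
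\end{remark}

\subsection{State-dependent multitype Galton--Watson processes}

Now let $A=0$. We assume (B5), and that the absorbing state $0$ can be reached from every state. Every other state is then transient, so survival and $\|Z_n\|\to\infty$ coincide almost surely. Proposition \ref{gw} is thus an exact extinction criterion under second moments. With slightly more moments, the drift can be arbitrary. Let $\Gamma_i(z)$ be the covariance matrix of $O_i(z)$.

\begin{thm}\label{sd}
Suppose that $\E\|O_i(z)\|^{2+\delta}\le K$ for some $\delta\in(0,1]$, and that for large $z$ the offspring laws are uniformly aperiodic:
\begin{equation}\label{aper}
\prod_{i=1}^d\big|\E e^{\mathrm iO_i(z)t}\big|\le e^{-\|t\|^2/K}\qquad\text{for all column vectors }t\in[-\pi,\pi]^d .
\end{equation}
Suppose that one of the following holds, for some matrices $\Gamma_i$ and with $V=\sum_iv_i\Gamma_i$:
\begin{enumerate}[(a)]
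\item $\Gamma_i(z)=\Gamma_i+O(\|z\|^{-c})$ for some $c>0$, the drift $g$ being any bounded function;
\item $\Gamma_i(z)=\Gamma_i+O(1/\log\|z\|)$ and $2g(z)u=u^\intercal Vu+O(1/\log\|z\|)$.
\end{enumerate}
Define $\bar\theta$ by \eqref{thetabar}, with $\alpha=0$ and $\beta$ small. Then the process survives with positive probability if and only if $I(\bar\theta)<\infty$.
\end{thm}

\begin{proof}
We check the assumptions of Theorem \ref{aver}. Expanding \eqref{aper} at $t=0$ shows that $V$ is positive definite. Let $z\in\T$ and $r=zu$. Given $Z_n=z$, the vector $Z_{n+1}$ has mean $m=zM+g(z)$ and covariance $\tilde V=\sum_iz_i\Gamma_i(z)$, and $\tilde V/r=V+O(\eta(r))$. Condition (C2) follows. Condition (C1) follows from Rosenthal's inequality \eqref{ros} below, and (B4) from Lemma \ref{branch}. It remains to prove (C3), which is a local limit theorem.

Let $\psi$ be the conditional characteristic function of $Z_{n+1}-m$. Since $z_i\ge r/C$ on $\T$, \eqref{aper} gives $|\psi(t)|\le e^{-r\|t\|^2/C}$ on $[-\pi,\pi]^d$. For $\|t\|\le r^{-1/2}\log r$, Taylor's formula gives
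\[
\log\psi(t)=-\tfrac12t^\intercal\tilde Vt+O(r\|t\|^{2+\delta})=-\tfrac12t^\intercal\tilde Vt+O(r^{-\delta/3}).
\]
Let $G$ be a Gaussian vector with mean $m$ and covariance $\tilde V$. Its density has gradient $O(r^{-(d+1)/2})$. Fourier inversion therefore yields
\[
\sup_{z'\in\mathbb Z^d}\big|\pr_n(Z_{n+1}=z')-\pr([G]=z')\big|\le Cr^{-d/2-\delta/3}.
\]
Sum this over $\|z'-m\|\le r^{1/2+\delta/(6d)}$, and use Chebyshev's inequality for the other $z'$. The two laws are then within $Cr^{-\delta/(6d)}$ in total variation. By the Gaussian estimate \eqref{gauss} below, replacing $G$ by $zM+\sqrt r\,N$ costs $O(r^{-1/2}+\eta(r))$. This proves (C3) for small $\beta$.
\end{proof}

For one type, case (a) takes a simple form. Let $m(k)=1+g(k)/k$ be the offspring mean at population size $k$, where $g\geq0$ is any bounded sequence, and let $\Gamma$ be the limiting variance. Then $W=0$ and $\bar\theta(r)=2g([r])/\Gamma+O(r^{-\beta})$. Survival is therefore possible if and only if
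\[
\sum_{n\ge1}\ \prod_{k=1}^nm(k)^{-2/\Gamma}<\infty .
\]

For $d\ge2$, take a column vector $f$ not proportional to $u$. In case (a), suppose that $g(z)u=c$ when $yf>0$, and $g(z)=0$ otherwise. The variable $Wf$ is symmetric and non-degenerate, so $\bar\theta(r)=c/(u^\intercal Vu)+O(r^{-\beta})$. Survival is thus possible if and only if $c>u^\intercal Vu$. The criteria of \cite{k16} apply here only when $c<u^\intercal Vu/2$.

\medskip
\noindent\textbf{Example.}
In Klebaner's cell division model \cite{klebaner,adam} there are two types, and each cell has at most one daughter of each type. The matrix $M$ is stochastic, with invariant probability $(\pi_1,\pi_2)$, and the drift is a constant vector whose coordinates add up to $c>0$. Let $b_i(z)$ be the probability that a cell of type $i$ has two daughters, and let $b(z)=\pi_1b_1(z)+\pi_2b_2(z)$. Adam settled the case where the $b_i(z)$ converge and $\lim b(z)\ne c$.

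\begin{corollary}
Suppose that $b(z)=c\,(1-\kappa/\log\|z\|)+O(\eps(zu))$ for a real $\kappa$ and a Dini modulus $\eps$. Then the population survives with positive probability if and only if $\kappa>1$. In particular it dies out almost surely if $b(z)=c$.
\end{corollary}

\begin{proof}
Here $u=(1,1)^\intercal/\sqrt2$, $v=\sqrt2\,(\pi_1,\pi_2)$ and $2g(z)u=\sqrt2\,c$. Let $r=zu$ and $\|y\|\le r^\gamma$. Since $g$ is bounded, $M(z)-M=O(1/r)$. The number of daughters of a cell of type $i$ thus has variance $2b_i(z)+O(1/r)$, and $\varsigma(z)=\sqrt2\,b(z)+O(1/r)$. Proposition \ref{gw} applies with $\theta(r)=1+\kappa/\log r$ for large $r$.
\end{proof}

\section{Proof of the lemmas}

We use three standard facts. First, Perron--Frobenius theory shows that the spectral radius of $M$ on $H=\{y:yu=0\}$ is less than some $\rho<1$. The norm $|y|=\sum_{i\ge0}\rho^{-i}\|yM^i\|$ on $H$ satisfies $\|y\|\le|y|\le C\|y\|$ and $|yM|\le\rho|y|$. Since $Y_{n+1}=Y_nM+\chi_n(\mathrm I-uv)$ and $u$ is positive,
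\begin{equation}\label{contr}
|Y_{n+1}|\le\rho|Y_n|+C\|\chi_n\|,\qquad\text{and}\qquad|y|\le C\,xu\ \text{ for }x\in\R_+^d .
\end{equation}

Second, Rosenthal's inequality \cite{rosenthal} states that, for independent centred variables $\zeta_k$ and $p\ge2$,
\begin{equation}\label{ros}
\E\Big|\sum_k\zeta_k\Big|^p\le C_p\Big(\sum_k\E|\zeta_k|^p+\Big(\sum_k\E\zeta_k^2\Big)^{p/2}\Big).
\end{equation}

Third, Pinsker's inequality gives, for Gaussian laws,
\begin{equation}\label{gauss}
d_{TV}\big(\mathcal N(m_1,\Sigma_1),\mathcal N(m_2,\Sigma_2)\big)\le C\big(\|m_1-m_2\|+\|\Sigma_1-\Sigma_2\|\big),
\end{equation}
where $C$ depends only on the dimension and on a positive lower bound for the eigenvalues of $\Sigma_1$.

\begin{proof}[Proof of Lemma \ref{lyap}]
In this proof the constants $C$, $C_1$, $C_2$, $\mu$ and $J$ depend only on $M$ and $K$. The thresholds may depend on all the data.

\emph{Step 1: the scale function.} Let $c=C_0+1$ if $\eps$ is Dini and $c=0$ otherwise, where $C_0$ is fixed in Step 4. Choose $R\geq1$ such that $c\eps\le1$ on $[R,\infty)$ and $c\int_R^\infty\eps(t)\,dt/t\le\frac12\log2$. Put
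\[
\tilde\theta=\theta\pm c\eps\ind_{[R,\infty)},\qquad p=p_{\tilde\theta},\qquad\phi(r)=\int_0^rp,\qquad w(r)=\frac{p(r)}{2r},
\]
with $p=1$ on $[0,1]$. Then $|\tilde\theta|\le K+1$ and $2^{-1/2}\le p/p_\theta\le2^{1/2}$. Thus $\phi$ is bounded exactly when $I(\theta)<\infty$. Since $p_\theta$ is non-increasing,
\begin{equation}\label{almostdec}
p(r')\le2p(r)\quad\text{for }r'\ge r .
\end{equation}

\emph{Step 2: the component along $v$.} We claim that, for $r\ge2R$ and $h\ge-r$,
\begin{multline}\label{taylor}
\Big|\big(\phi(r+h)-\phi(r)\big)\ind_{\{h\ge-r/2\}}-w(r)\big(2rh-\tilde\theta(r)q_r(h)\big)\Big|\\
\le Cw(r)\Big(Q_r(h)+h^2\ind_{\{|h|\le r/2\}}\int_0^1|\theta(r+th)-\theta(r)|\,dt\Big).
\end{multline}
If $|h|>r/2$, then by \eqref{almostdec} each term on the left is at most $Cw(r)r|h|$, and $r|h|\le4Q_r(h)$. If $|h|\le r/2$, then $q_r(h)=h^2$, $Q_r(h)=|h|^3/r$, and
\[
\phi(r+h)-\phi(r)=2rh\,w(r)-2h^2\int_0^1(1-t)\,\tilde\theta(r+th)\,w(r+th)\,dt .
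\]
In this integral $|w(r+th)/w(r)-1|\le C|h|/r$ and $c|\eps(r+th)-\eps(r)|\le2|h|/r$. This proves the claim.

From now on $r=S_n$ is large, $\eps$ and $w$ without argument are evaluated at $r$, and $G=\{S_{n+1}\ge r/2\}$. Take $h=\Delta_n$ in \eqref{taylor}, and use (B2), (B3) and $\E_n\Delta_n=g(X_n)u$. We get
\begin{equation}\label{long}
\pm\E_n\Big(\big(\phi(S_{n+1})-\phi(r)\big)\ind_G\Big)\le w\big(\pm D_n-c\eps\tau_n^2+C_1\eps\Lambda_n\big).
\end{equation}

\emph{Step 3: the transversal component.} Let $U_0(x)=\eps(xu)w(xu)|y|^2$ if $xu\ge R'$, and $U_0(x)=0$ otherwise. The level $R'\ge R$ is fixed in Step 4, and we take $r\ge2R'$. Choose $\mu\in(0,\frac12)$ with $(1-\mu)^{-K-3}(1+\mu)\rho^2\le1-\mu$.

Suppose first that $|\Delta_n|\le\mu r$. Then $\eps(S_{n+1})w(S_{n+1})\le(1-\mu)^{-K-3}\eps w$. Use the first part of \eqref{contr} when $\|\chi_n\|\le r$, and the second part otherwise. In both cases
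\[
|Y_{n+1}|^2\le(1+\mu)\rho^2|Y_n|^2+Cq_r(\|\chi_n\|).
\]
Hence $U_0(X_{n+1})\le\eps w\big((1-\mu)|Y_n|^2+Cq_r(\|\chi_n\|)\big)$.

Suppose next that $|\Delta_n|>\mu r$ and $G$ holds. Then $S_{n+1}\le C|\Delta_n|$, $r|\Delta_n|\le CQ_r(\Delta_n)$, and $p(S_{n+1})\le2p(r/2)\le Cp(r)$. With $\eps^*=\sup_{t\ge r/2}\eps(t)$, the second part of \eqref{contr} gives
\[
U_0(X_{n+1})\le C\eps^*p(S_{n+1})S_{n+1}\le C\eps^*w\,Q_r(\Delta_n).
\]

By (B1) and (B2), and because $\eps\le\eps^*\to0$, we obtain for large $r$
\begin{equation}\label{trans}
\begin{aligned}
\E_n\big(U_0(X_{n+1})\ind_G\big)-U_0(X_n)&\le\eps w\big(-\mu|Y_n|^2+C\tau_n^2+C\eps^*\Lambda_n\big)\\
&\le\eps w\big(-\tfrac\mu2\|Y_n\|^2+C_2\tau_n^2\big).
\end{aligned}
\end{equation}

\emph{Step 4: conclusion.} Put $J=2(C_1+5)/\mu$, $C_0=C_1+4+JC_2$ and $U=JU_0$. For $t=xu\ge R'$ we have $U(x)\le C\eps(t)\,tp(t)$, whereas $\phi(2t)-\phi(t)\ge2^{-K-1}tp(t)$. We may therefore choose $R'$ so that
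\begin{equation}\label{Usmall}
U(x)\le\phi(2xu)-\phi(xu)\quad\text{for all }x\in\R_+^d .
\end{equation}
Define
\[
L_+(x)=\phi(xu)+U(x),\qquad L_-(x)=\min\{1,\bar\phi(xu)+U(x)\},\qquad\bar\phi=\phi(\infty)-\phi .
\]
By \eqref{Usmall}, these functions have the stated properties.

On $G^c$, \eqref{Usmall} gives $L_+(X_{n+1})\le\phi(2S_{n+1})\le\phi(r)$, and in any case $L_-(X_{n+1})\le1$. For large $r$ we also have $L_-(X_n)=\bar\phi(r)+U(X_n)$. Thus
\[
L_\pm(X_{n+1})-L_\pm(X_n)\le\pm\big(\phi(S_{n+1})-\phi(r)\big)\ind_G+U(X_{n+1})\ind_G-U(X_n)+\ind_{G^c},
\]
where the last term is absent for the sign $+$. For the sign $-$, (B4) gives $\pr_n(G^c)\le3w\eps\Lambda_n$. Adding \eqref{long} and $J$ times \eqref{trans}, we find
\[
\E_nL_\pm(X_{n+1})-L_\pm(X_n)\le w\Big(\pm D_n-\eps\big(2\|Y_n\|^2+(c+1-C_0)\tau_n^2\big)\Big).
\]
This is \eqref{drift}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{power}]
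By (C1), $\E_n\|\chi_n\|^{2+\delta}\le Cs^{2+\delta}$. This gives $\tau_n^2\le\E_n\|\chi_n\|^2\le Cs^2$. It also gives the bound involving $\ell$, since $\min(1,t)\le t^\delta$.

Each of the functions $Q_r(h)$, $h^2-q_r(h)$ and $r^2\ind_{\{|h|>r/2\}}$ is at most $8|h|^{2+\delta}r^{-\delta}$. Moreover $(s/r)^\delta\le r^{-\beta}$ and $(g(X_n)u)^2\le Cs^2r^{-\beta}$. Hence
\[
\E_nQ_r(\Delta_n)+|\tau_n^2-\sigma^2(X_n)|+r^2\,\pr_n(S_{n+1}<r/2)\le Cs^2r^{-\beta}.
\]

On $\T$ it follows that $\tau_n^2\ge s^2/C$. Outside $\T$ we have $s^2\le r^{-2\beta}\|Y_n\|^2$. These two facts give $\Lambda_n\ge s^2/C$, and with it (B1), (B2) and (B6). They also give the last assertion, since $|D_n|\le Cs^2$. Finally, if $\limsup\theta\le1$, then $p_\theta(r)\ge r^{-1-\beta/4}$ for large $r$, and (B4) follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{block}]
Let $\lambda=\eta^{-1/5}$ and $\ell(r)=s(r)\lambda(r)$. Then $\eps_0=\omega\lambda^{-\delta/2}$, and for large $r$
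\[
\lambda\le r^{\beta/5},\qquad r^{-\beta}\le\omega\eta,\qquad r^\beta\le\ell(r)\le r^{1-\beta},\qquad0\le\ell'(r)\le C\ell(r)/r .
\]

\emph{Step 1: smoothing.} By (C2), $|\bar\theta-1|\le C\omega$. For large $r$ put
\[
\theta(r)=\int_0^1\bar\theta(r+t\ell(r))\,dt,
\]
and let $\theta=1$ elsewhere. For fixed $t$, the substitution $a=r+t\ell(r)$ gives $dr/r=(1+O(a^{-\beta}))\,da/a$. Therefore $\int_1^R(\theta-\bar\theta)\,dr/r$ is bounded in $R$, which proves the assertion on $p_\theta/p_{\bar\theta}$.

We also have $|\theta-1|\le C\omega$ and $|\theta'|\le C\omega/\ell$ almost everywhere. So $|\theta(r+h)-\theta(r)|\le C\omega(r)\min(1,|h|/\ell(r))$ for $|h|\le r/2$. By Lemma \ref{power}, the left side of (B3) is at most $C\omega\lambda^{-\delta}\Lambda_n$, which is below $\eps_0\Lambda_n$ for large $r$.

\emph{Step 2: the blocks.} To lighten the notation we take $n=0$ and condition on $\F_0$. We write $r=S_0$, and $s,\omega,\eta,\lambda,\ell$ denote the values at $r$. By (C2) and Lemma \ref{power}, if $X_j\in\T$ and $S_j=r(1+O(r^{-\beta}))$, then
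\begin{equation}\label{Df}
D_j=(u^\intercal Vu)\,s^2\omega\,\big(f(X_j)+O(\eta)\big),\qquad
f(x):=\frac{\Theta(x)-\theta(xu)}{\omega}\,\ind_{\{|xu-r|\le r/2\}} .
\end{equation}
The function $f$ is bounded on $\R^d$, uniformly in $r$.

If $\|Y_0\|>s\lambda$, we take $T_0=1$. Then $|D_0|\le C\omega\lambda^{-2}\|Y_0\|^2$ on $\T$, and $|D_0|\le Cr^{-2\beta}\|Y_0\|^2$ outside $\T$. So \eqref{blockineq} holds for large $r$.

From now on, suppose that $\|Y_0\|\le s\lambda$. Put
\[
k=\lceil\lambda^4\rceil,\qquad\nu=\inf\{j\ge1:|S_j-r|+\|Y_j\|>sr^\beta/2\},\qquad T_0=\min(\nu,k).
\]
Note that $k\eta\le2/\lambda$. For $j<\nu$ we have $X_j\in\T$ and $S_j=r(1+O(r^{-\beta}))$. By \eqref{contr}, $|S_j-r|+\|Y_j\|\le C(\|Y_0\|+\sum_{i<j}\|\chi_i\|)$, and $\E_i\|\chi_i\|\le Cs$ for $i<\nu$. Markov's inequality gives
\begin{equation}\label{exit}
\pr(\nu\le k)\le C(\lambda+k)r^{-\beta}\le C/\lambda .
\end{equation}

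\emph{Step 3: Gaussian replacement.} For $x\in\R^d$ and $j\ge0$, let
\[
h_j(x)=\E f\Big(\Big[xM^j+s\sum_{i<j}N_iM^i\Big]\Big),\qquad\text{so that}\quad h_{j+1}(x)=\E h_j(xM+sN).
\]
We have $h_0([x])=h_0(x)$. For $j\geq1$, \eqref{gauss} gives $|h_j([x])-h_j(x)|\le C/s$. By (C3), and by \eqref{gauss} to replace $s(S_i)$ with $s$, it follows that on $\{i<\nu\}$
\[
\E_ih_j(X_{i+1})=h_{j+1}(X_i)+O(\eta),\qquad\text{uniformly in }j\ge0 .
\]
Fix $j\le k$, and sum the increments of $h_{j-i}(X_i)$ over $i<\min(j,\nu)$. Together with \eqref{exit}, this gives
\begin{equation}\label{hybrid}
\E\big(f(X_j)\ind_{\{j<\nu\}}\big)=h_j(X_0)+O(1/\lambda).
\end{equation}

\emph{Step 4: the Gaussian average.} Let $1\le j\le k$. The vector $X_0M^j+s\sum_{i<j}N_iM^i$ equals $R_jv+Y^*$, where
\[
R_j=r+s\sum_{i<j}N_iu,\qquad Y^*=Y_0M^j+s\sum_{i<j}N_i(\mathrm I-uv)M^i .
\]
Consider the Gaussian vector $\big((R_j-r)/(s\sqrt j),\,Y^*/s\big)$ in $\R\times H$. Its mean is $O(\rho^j\lambda)$. Its first component has variance $u^\intercal Vu$. The covariance between its two components is $O(j^{-1/2})$. The covariance of its second component is within $O(\rho^j)$ of that of $W$, which is non-degenerate on $H$. By \eqref{gauss}, with $W$ now independent of $R_j$,
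\[
h_j(X_0)=\E f([R_jv+sW])+O(\lambda j^{-1/2}).
\]

By Chebyshev's inequality, $\pr(|R_j-r|>sr^\beta)\le Ckr^{-2\beta}\le C/\lambda$. Let $|R-r|\le sr^\beta$. Then $s(R)/s$ and $\ell(R)/\ell$ are both $1+O(r^{-\beta})$, and $\theta([Rv+sW]u)=\theta(R)+O(\omega/\ell)$. Using \eqref{gauss} to replace $sW$ by $s(R)W$, we get
\[
\E f([Rv+sW])=\frac{\bar\theta(R)-\theta(R)}\omega+O(r^{-\beta})=\int_0^1\big(f_*(R)-f_*(R+t\ell)\big)\,dt+O(r^{-\beta}),
\]
where $f_*=\omega^{-1}(\bar\theta-1)\ind_{[r/2,2r]}$ is bounded. By \eqref{gauss} again, the laws of $R_j$ and $R_j+t\ell$ are within $C\ell/(s\sqrt j)=C\lambda j^{-1/2}$ in total variation. Hence
\begin{equation}\label{hj}
|h_j(X_0)|\le C\big(\lambda j^{-1/2}+1/\lambda\big).
\end{equation}

\emph{Step 5: summation.} For $j<\nu$ we have $w(S_j)=w(r)(1+O(r^{-\beta}))$. By \eqref{Df}, \eqref{hybrid} and \eqref{hj}, the left side of \eqref{blockineq} is at most
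\[
Cw(r)s^2\omega\big(1+\lambda\sqrt k+k/\lambda\big)\le Cw(r)s^2\omega\,k\lambda^{-1}.
\]
By \eqref{exit}, $\E T_0\ge k/2$. Since $\Lambda_j\ge s^2/C$ for $j<\nu$, the right side of \eqref{blockineq} is at least $w(r)s^2\omega\,k\lambda^{-\delta/2}/C$. As $\delta\le1$ and $\lambda\to\infty$, inequality \eqref{blockineq} holds for large $r$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{branch}]
Condition on $Z_n=z$, and let $r=zu$ and $m=g(z)u$. Then $\Delta_n=m+\sum_k\zeta_k$ with independent centred terms. There is one term for each of the at most $Cr$ individuals, and one term $\zeta_0=(A_n-a)u$. By (D1), the absolute values of the former are stochastically dominated by a square integrable variable $\zeta^*$. Put
\[
\eps(r)=\E Q_r(\zeta^*)+r^{-1}\E q_r(\zeta_0)+r^{-1/2}+r^{1-2\gamma}.
\]
This is a modulus. It is Dini, because
\[
\int_0^\infty Q_r(h)\,\frac{dr}r=2h^2\qquad\text{and}\qquad\int_1^\infty q_r(h)\,\frac{dr}{r^2}\le|h|(1+\log^+|h|).
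\]
We have
\[
B:=\sum_k\E Q_r(\zeta_k)\le Cr\eps(r),\qquad
B':=\sum_k\E q_r(\zeta_k)=r\varsigma(z)+O\big(\|y\|+r\eps(r)\big)\le Cr .
\]

Let $\zeta_k'$ be the variable $\zeta_k\ind_{\{|\zeta_k|\le r\}}$ minus its mean. Write $\Delta'=m+\sum_k\zeta_k'$ and $\Delta''=\Delta_n-\Delta'$. The subtracted mean is bounded in absolute value both by $r$ and by $\E Q_r(\zeta_k)/r$. Together with \eqref{ros}, this gives
\[
r\,\E|\Delta''|\le2B,\qquad|\E\Delta'^2-B'|\le2B+m^2,\qquad\E|\Delta'|^3\le C(rB+r^{3/2}).
\]
The function $q_r$ is $2r$-Lipschitz and $|q_r(h)-h^2|\le|h|^3/r$. Also $Q_r(\Delta_n)\le8(|\Delta'|^3/r+r|\Delta''|)$. Hence
\[
\E_nQ_r(\Delta_n)+|\tau_n^2-B'|\le C(B+\sqrt r)\le Cr\eps(r).
\]

This proves the estimates on $\tau_n^2$. If $\|y\|\le r^\gamma$, then $\tau_n^2\ge r/C$ by (D2). Otherwise $r\le r^{1-2\gamma}\|y\|^2$. So $\Lambda_n\ge r/C$, and (B2) holds with a multiple of $\eps$. The centred offspring sum has second moment at most $Cr$, the immigration is integrable, and $g$ is bounded. Thus $\E_nq_r(\|\chi_n\|)\le Cr$, and (B1) follows from the same two cases.

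Finally, $S_{n+1}$ is at least the sum of the independent non-negative variables $O_{i,k,n}u$. Their means add up to at least $r$, and their second moments add up to at most $Cr$. The inequality $e^{-x}\le1-x+x^2/2$ for $x\ge0$ gives $\E_ne^{-tS_{n+1}}\le e^{-tr+Ct^2r}$ for $t>0$. Taking $t$ small yields $\pr_n(S_{n+1}<r/2)\le e^{-r/C}$. This implies (B4), because $p_\theta$ decays at most polynomially.
\end{proof}

\end{document}
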